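\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fp}{{\mathbb{F}_p}}
\newcommand{\iso}{\cong}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\hocolim}{\operatornamewithlimits{hocolim}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\sP}{\mathsf{P}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rm}[Thm]{Remark}

\title[Cohomology of Kac-Moody groups of arbitrary rank]{Cohomology of Kac-Moody groups of arbitrary rank over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a Kac-Moody group over $\F_q$ with torus $T$ and Weyl group $W$, and let $p$ be an odd prime which divides $q-1$ and is not the order of an element of $W$. We find the exact range of dimensions of $W$ in which the mod $p$ cohomology algebra of $G$ is always $H^*(W;H^*(BT))$. In rank two we compute this algebra for all odd $p$.
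\end{abstract}
\maketitle

\section{Introduction}

The construction of Tits (\cite{Tits}) attaches a discrete group $G=G_{\mathcal D}(\F_q)$ to a finite field and to a realization $\mathcal D$ of a generalized Cartan matrix in a lattice. When the Weyl group $W$ is infinite, the algebra $H^*(BG;\Fp)$, for $p$ odd and prime to $q$, was studied by Aguad\'e and Ruiz (\cite{AR}). They work in rank two, where the substantial case is $q\equiv1\,(p)$. They solve it under a stability hypothesis: $p\nmid ab(ab-4)$, where $-a,-b$ are the off-diagonal entries of the matrix. Foley (\cite{Foley}) made overlapping computations in rank two and obtained, in any rank, a homology decomposition of $BG$ by finite Levi subgroups. For \emph{topological} Kac-Moody groups with $n$ simple roots, Kitchloo (\cite{Kitchloo}) proved that the spectral sequence of the analogous decomposition collapses at the non-torsion primes with $2p\ge n+1$.

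This paper removes both the stability hypothesis and the restriction on the rank from the main theorem of \cite{AR}. Assume that $q\equiv1\,(p)$ and that $W$ has no elements of order $p$; in rank two the second condition just says that $p$ is odd. Let $\kappa=p-1$ if $p^2$ divides $q-1$ and $\kappa=p-2$ otherwise, and let $d$ be the virtual cohomological dimension of $W$. Our main result (Theorem \ref{Main}) is an isomorphism
$$H^*(BG;\Fp)\iso H^*\big(W;H^*(BT;\Fp)\big)$$
of graded algebras if $d<\kappa$, and of graded vector spaces if $d\le\kappa$. If the simple roots are linearly independent modulo $p$, then $d$ can be replaced by the largest size of a \emph{connected} subdiagram of finite type of the Dynkin diagram. For instance, this covers all right-angled Weyl groups as soon as $p\ge5$. The proof passes to the normalizer of the torus (section \ref{normalizer}), constructs a short resolution of the reflection module (section \ref{resolution}), and uses it to split the chains on the torus (section \ref{chains}).

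In rank two we make the answer explicit at all the primes excluded by the stability hypothesis (Theorem \ref{ranktwo}). This includes $p=3$, $q\not\equiv1\,(9)$, where one family of groups has an exotic product. Together with \cite{AR}, it settles rank two at all odd primes which do not divide $q$.

One could hope that the formula holds with no condition on $d$. In the last section we show that it does not, and that both bounds are optimal for every $p$ and every $q\equiv1\,(p)$ (Theorem \ref{sharp}). We do not treat $p=2$, Weyl groups with $p$-torsion, or $q\not\equiv1\,(p)$ in higher rank.

\begin{Rm}
Several ideas come from elsewhere. The use of scalar weights is Lieberman's trick, which appears in \cite{Kitchloo} in the form of Adams operations. Splitting a complex by first splitting off its algebra generators is the method of Deligne and Illusie, as developed by Petrov (\cite{Petrov}). Split extensions with abelian kernel and long differentials were found by Totaro (\cite{Totaro}). Our examples, and the role of $\F_{p^2}$ in them, were suggested by Petrov's non-vanishing class in $\operatorname{Ext}^{p-1}(\ext^pV,V^{(1)})$, although we do not use his results.
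\end{Rm}

\section{Kac-Moody groups over a finite field}\label{prelim}

We refer to \cite{Tits} and \cite{Remy} for Kac-Moody groups, and to \cite{Davis} for Coxeter groups. The data $\mathcal D$ consist of a lattice $\Lambda$ and elements $\alpha_i\in\Lambda$, $h_i\in\Lambda^\vee$, for $i\in[n]=\{1,\dots,n\}$, such that $(\langle h_i,\alpha_j\rangle)$ is a generalized Cartan matrix. No independence of these elements is assumed. The group $G=G_{\mathcal D}(\F_q)$ has a $BN$-pair with $B=T\ltimes U^+$, $T=\Hom(\Lambda,\F_q^\times)$ and $N/T=W=\langle\omega_1,\dots,\omega_n\rangle$. A subset $J\subset[n]$ is \emph{spherical} if $W_J$ is finite. We write $P_J=BW_JB$ and $N_J=N\cap P_J$.

We will use two known results. The first follows from the contractibility of the Davis realizations of the building and of an apartment (\cite{Davis}, chapters 8 and 18). The second is due to Foley (\cite{Foley}) and, in rank two, to Aguad\'e and Ruiz. Notice that $U^+$ depends only on the matrix and the field.

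\begin{Thm}\label{known}
\noindent
\begin{enumerate}
\item There are compatible equivalences $BG\simeq\hocolim BP_J$ and $BN\simeq\hocolim BN_J$, where $J$ runs over the spherical subsets.
\item $U^+$ is $\Fp$-acyclic for every prime $p\nmid q$.\qed
\end{enumerate}
\end{Thm}

The following notations and hypotheses are in force from now on.
\begin{enumerate}
\item $p$ is an odd prime, $q\equiv1\,(p)$, and $W$ has no elements of order $p$. Chains and cohomology have coefficients in $\Fp$ unless otherwise stated.
\item $p^r$ is the largest power of $p$ dividing $q-1$. Thus $\kappa=p-2$ if $r=1$ and $\kappa=p-1$ if $r>1$.
\item $L=\Lambda^\vee\otimes\Z_p$, and $\bar M=M/pM$ for any lattice $M$. The Sylow $p$-subgroup of $T$ is the $W$-module $T_p\iso L/p^rL$.
\item $S=H^*(BT)$. It is the tensor product of the symmetric algebra on $\bar\Lambda$ in degree two and the exterior algebra on $\bar\Lambda$ in degree one.
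\item $c(W)$ is the largest size of a spherical subset which is connected in the Dynkin diagram. An integer $d$ is \emph{admissible} if $d=\vcd W$, or if $d=c(W)$ and $\alpha_1,\dots,\alpha_n$ are linearly independent in $\bar\Lambda$.
\item $\Sigma_K$ is the Davis complex of $W_K$, and $\Sigma=\Sigma_{[n]}$. It is contractible and has one cell $w\sigma_J$ of dimension $|J|$ for each coset $wW_J\subset W_K$ with $J$ spherical.
\end{enumerate}

\section{The normalizer of the torus}\label{normalizer}

The next result is the discrete counterpart of a theorem of Kitchloo on topological Kac-Moody groups (see \cite{Kitchloo}, section 2).

\begin{Prop}\label{reduction}
There is an isomorphism of algebras $H^*(BG)\iso H^*(T_p\rtimes W)$ which commutes with restriction to $T_p$.
\end{Prop}

\begin{proof}
By \ref{known}(2), $H^*(B)=S$. Let $J$ be spherical. The index $[P_J:B]=\sum_{w\in W_J}q^{\ell(w)}$ is congruent to $|W_J|$, so it is prime to $p$. Hence $H^*(P_J)$ injects into $S^{W_J}$.

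Let $x\in H^*(B)$. We compute the restriction to $T_p$ of its transfer to $P_J$ by the double coset formula. The cell $BwB/B$ consists of the cosets $uwB$, where $u$ runs over a group of order $q^{\ell(w)}$ normalized by $T$. The stabilizer $T'\subset T_p$ of $uwB$ centralizes $u$. Therefore the orbit of this coset contributes $\operatorname{tr}_{T'}^{T_p}\operatorname{res}_{T'}(wx)=[T_p:T']\,wx$. The total is $\sum q^{\ell(w)}wx=\sum_{w\in W_J}wx$.

This proves $H^*(P_J)=S^{W_J}=H^*(N_J)$, and \ref{known}(1) gives $H^*(G)\iso H^*(N)$. Finally, $N$ contains the Tits group, which maps onto $W$ with kernel a $2$-group. So the quotient of $N$ by the $p'$-part of $T$ is $T_p\rtimes W$.
\end{proof}

\section{A short resolution of the reflection module}\label{resolution}

Let $\mathcal F$ be the category of functors from finitely generated free $\Z_p$-modules to $\Fp$-vector spaces. It is abelian and has enough projectives. The $(p-1)$-th roots of unity in $\Z_p$ act on every module by scalars. Hence every object of $\mathcal F$ splits naturally into eigenspaces, indexed by \emph{weights} in $\Z/(p-1)$. The functor $M\mapsto\bar M$ has weight one, and we fix a projective resolution $\sP$ of it by functors of weight one. We write $\sP_{\le d}$ for the subcomplex of terms of degree at most $d$.

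\begin{Prop}\label{short}
If $d$ is admissible, there is an exact sequence of $\Fp W$-modules $0\to D_d\to\dots\to D_0\to\bar L\to0$ and an equivariant chain map $\chi\colon D\to\sP(L)$ over the identity of $\bar L$.
\end{Prop}

\begin{proof}
Since $W$ has no $p$-torsion, $C_*(\Sigma)$ is a projective resolution of finite length of $\Fp$. Hence $W$ has the same cohomological dimension over $\Fp$ as its subgroups of finite index (cf.\ \cite{Brown}, VIII.2.4), and this is at most $\vcd W$. If $d=\vcd W$, we can take for $D$ a projective resolution of $\bar L$.

Assume now that the roots are independent modulo $p$ and that $d=c(W)$. Choose $u_1,\dots,u_n\in L$ dual to the roots. For $J\subset[n]$ let
$$L^J=\bigcap_{j\in J}\ker\alpha_j=L^{[n]}\oplus\bigoplus_{t\notin J}\Z_pu_t.$$
This is a direct summand of $L$ on which $W_J$ acts trivially. Let $J^\perp$ be the set of vertices of the Dynkin diagram which are neither in $J$ nor adjacent to $J$. Let $J_{>i}$ be the union of the components of $J$ with more than $i$ vertices. We filter the resolution $X=C_*(\Sigma)\otimes\bar L$ of $\bar L$ by
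$$X^i=\bigoplus_{wW_J}w\big(\sigma_J\otimes\bar L^{J_{>i}}\big),\qquad X^0\subset\dots\subset X^d=X.$$
These are well defined subcomplexes, because $W_J$ preserves $L^{J_{>i}}$ and $I\subset J$ implies $I_{>i}\subset J_{>i}$.

The above decomposition of $L^J$ gives
$$X^0=\big(C_*(\Sigma)\otimes\bar L^{[n]}\big)\oplus\bigoplus_t\Ind_{W_{[n]-t}}^W\big(C_*(\Sigma_{[n]-t})\otimes u_t\big).$$
Its homology is concentrated in degree zero, where it is
$$D_0=\bar L^{[n]}\oplus\bigoplus_t\Ind_{W_{[n]-t}}^W\Fp u_t.$$

Let $i>0$. For $C$ connected and spherical, put $M_C=\bar L^{C^\perp}/\bar L^{C\cup C^\perp}$. It has basis $\{u_t\}_{t\in C}$, and it is a $W_C\times W_{C^\perp}$-module on which the second factor acts trivially. The quotient $\bar L^{J_{>i}}/\bar L^{J_{>i-1}}$ is the direct sum of the $M_C$ over the components $C$ of $J$ with $|C|=i$. For such a component and $v\in\bar L^{C^\perp}$, the faces of $\sigma_J\otimes v$ whose type does not contain $C$ lie in $X^{i-1}$. Hence
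$$X^i/X^{i-1}=\bigoplus_{|C|=i}\Ind_{W_C\times W_{C^\perp}}^W\big(\sigma_C\otimes M_C\otimes C_*(\Sigma_{C^\perp})\big).$$
The homology of this complex is concentrated in degree $i$, where it is
$$D_i=\bigoplus_{|C|=i}\Ind_{W_C\times W_{C^\perp}}^WD_C,\qquad D_C=\sigma_C\otimes M_C.$$
By the spectral sequence of the filtration, the connecting maps make $D$ a resolution of $\bar L$. Elements of $D_C$ are represented in $\sigma_C\otimes\bar L^{C^\perp}$. So, if $|C|>1$, then $\partial D_C$ lies in the sum of the $wD_I$ with $w\in W_C$ and $I\subset C$. If $|C|=1$, it lies in the span of $\bar L^{[n]}$ and of the $W_C$-translates of the generators $u_t$ with $t\notin C^\perp$.

We now define $\chi$. For a direct summand $L'$ of $L$, we regard $\sP(L')$ as a subcomplex of $\sP(L)$. Lift $\bar L^{[n]}$ linearly to $\sP_0(L^{[n]})$ and lift $u_t$ to $\sP_0(\Z_pu_t)$. These lifts are fixed by $W$ and $W_{[n]-t}$, respectively, so they define $\chi$ on $D_0$.

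We continue by induction, with the requirement $\chi(D_C)\subset\sP_{|C|}(L^{C^\perp})$. If $I\subset C$ and $w\in W_C$, then $wL^{I^\perp}\subset L^{C^\perp}$. Thus, by the description of $\partial D_C$, the map $\chi\partial$ sends $D_C$ to cycles of the exact complex $\sP(L^{C^\perp})\to\bar L^{C^\perp}$. Since $p\nmid|W_C|$, it has a $W_C$-equivariant lift to $\sP_{|C|}(L^{C^\perp})$. The group $W_{C^\perp}$ acts trivially on source and target, so the lift extends to the induced module.
\end{proof}

\section{Chains on the torus}\label{chains}

For an abelian group $A$, let $\Fp[BA]$ be the simplicial commutative Hopf algebra spanned by the nerve of $A$, and let $\mathfrak a$ be its augmentation ideal. We denote by $C(A)$ and $C'(A)$ the normalized complexes of $\mathfrak a$ and $\mathfrak a\otimes\mathfrak a$. The reduced diagonal is a map $\bar\Delta\colon C(A)\to C'(A)$.

By a theorem of Cartan (\cite{Brown}, V.6.6), $H_*(A)$ is naturally isomorphic, as an algebra with divided powers, to the exterior algebra on $A/pA$ in degree one tensored with the divided power algebra on the $p$-torsion of $A$ in degree two. So, for a finitely generated free $\Z_p$-module $M$,
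$$H_*(M)=\ext^*\bar M,\qquad H_*(M/p^r)=\bigoplus_{a,b}\ext^a\bar M\otimes\Div^b\bar M.$$
The summand $(a,b)$ has degree $a+2b$ and weight $a+b$.

\begin{Lem}\label{generators}
For $j=1,2$ there is a natural chain map $f_j\colon\sP_{\le\kappa}(M)[j]\to C(M/p^r)$ which induces on $H_j$ the inclusion of the generators $\bar M$ of degree $j$. The restriction of $\bar\Delta f_j$ to $\sP_{\le\kappa-1}[j]$ is naturally null-homotopic.
\end{Lem}

\begin{proof}
We work in $\mathcal F$ and replace all complexes by their summands of weight one. In degrees at most $p$, the homology of $C(M/p^r)$ then consists of $\bar M$ in degrees $1$ and $2$ and of $\ext^p\bar M$ in degree $p$. The same holds for $C(M)$, without the term in degree $2$. The homology of $C'(M)$ and $C'(M/p^r)$ vanishes below degree $p$, and in degree $p$ it is $\bigoplus_{0<a<p}\ext^a\bar M\otimes\ext^{p-a}\bar M$.

To construct a chain map from $\sP[j]$, we first lift $\sP_0\to\bar M\subset H_j$ to the cycles. This extends over $\sP_1$. For $i\ge1$, the obstruction to extending over $\sP_{i+1}$ is a map $\sP_{i+1}\to H_{i+j}(C)$. Likewise, the obstruction to extending a null-homotopy of the composite with $\bar\Delta$ over $\sP_i$ is a map $\sP_i\to H_{i+j}(C')$.

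For $j=1$ we obtain a map $\sP_{\le p-1}[1]\to C(M)$, with a null-homotopy on $\sP_{\le p-2}$. We compose with the projection $M\to M/p^r$.

For $j=2$ we obtain a map $\sP_{\le p-2}[2]\to C(M/p)$, with a null-homotopy on $\sP_{\le p-3}$. This is enough if $r=1$. If $r>1$, we compose with the inclusion $M/p\to M/p^r$. It is the identity on the generators of degree two and vanishes on those of degree one. So it annihilates $H_p(C)$ and $H_p(C')$, and both constructions go one step further.
\end{proof}

\begin{Prop}\label{formal}
Let $d\le\kappa$ be admissible. In the derived category of $\Fp W$-modules there is an isomorphism $H_*(T_p)\iso C_*(BT_p)$ which is the identity on homology. If $d<\kappa$, it can be chosen to commute with the diagonals.
\end{Prop}

\begin{proof}
Take $D$ and $\chi$ from \ref{short}. Let $K$ be the simplicial $\Fp W$-module with normalized complex $D[1]\oplus D[2]$. The maps $f_1\chi$ and $f_2\chi$ define an equivariant map $K\to\mathfrak a\subset\Fp[BT_p]$. It extends to a map of simplicial commutative algebras
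$$\Phi\colon Y=\Sym(K)\longrightarrow\Fp[BT_p].$$
The two summands of $K$ give a bigrading $Y=\bigoplus Y_{a,b}$. By the d\'ecalage isomorphisms (\cite{Illusie}, I.4.3.2.1), the homology of $Y_{a,b}$ is $\ext^a\bar L\otimes\Div^b\bar L$, concentrated in degree $a+2b$. The map $\Phi_*$ preserves products and divided powers, and its image contains the generators. So it is onto, and it is an isomorphism by counting dimensions.

A complex with homology in a single degree is canonically isomorphic to its homology in the derived category. Applying this to each $Y_{a,b}$ proves the first claim.

Give $Y$ the diagonal for which $K$ is primitive. The algebra maps $\Delta\Phi$ and $(\Phi\otimes\Phi)\Delta$ differ on $K$ by $(\bar\Delta f_1\chi,\bar\Delta f_2\chi)$. If $d<\kappa$, this difference is equivariantly null-homotopic by \ref{generators}. A simplicial homotopy on $K$ extends multiplicatively to $Y$, so $\Phi$ commutes with the diagonals up to equivariant homotopy.

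Now pass to normalized complexes by the Alexander-Whitney map. Each component $Y_{a,b}\to Y_{a',b'}\otimes Y_{a-a',b-b'}$ of the diagonal is a map between complexes whose homology is concentrated in the same single degree. In the derived category, such a map is determined by its effect on homology. This proves the second claim.
\end{proof}

\section{The cohomology of $BG$}\label{cohomologyG}

We give $H^*(W;S)$ the total degree and the cup product. It can be computed from the finite complex $\Hom_W(C_*(\Sigma),S)$. The $i$-th term of this complex is the sum, over the spherical $J$ with $|J|=i$, of the spaces $\{x\in S\mid\omega_jx=-x\text{ for }j\in J\}$.

\begin{Thm}\label{Main}
Let $G$ be a Kac-Moody group over $\F_q$. Let $p$ be an odd prime such that $q\equiv1\,(p)$ and $W$ has no elements of order $p$. Let $d=\vcd W$ or, if the simple roots are linearly independent modulo $p$, let $d=\min\{\vcd W,c(W)\}$.
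\begin{enumerate}
\item If $d\le\kappa$, then $H^*(BG;\Fp)\iso H^*(W;S)$ as graded vector spaces.
\item If $d<\kappa$, then $H^*(BG;\Fp)\iso H^*(W;S)$ as graded algebras.
\end{enumerate}
In both cases, restriction to $T$ corresponds to the projection onto $S^W$.
\end{Thm}

\begin{proof}
By \ref{reduction}, $H^i(BG)$ is the group of morphisms $C_*(BT_p)\to\Fp[i]$ in the derived category of $\Fp W$-modules, and the product is induced by the diagonal. The same construction applied to $H_*(T_p)$ gives $H^*(W;S)$. The theorem follows from \ref{formal}.
\end{proof}

In case (2), the algebra does not depend on $q$, and $S^W$ is a retract of it. As an example, the Weyl group of type $E_{10}$ is a non-cocompact lattice in the isometry group of hyperbolic $9$-space. It has $\vcd W=8$ and torsion primes $2,3,5,7$. So (2) applies to every prime $p\ge11$ dividing $q-1$.

\section{The groups of rank two}\label{ranktwosec}

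In this section and the next we use the following construction. Let $\Gamma=\Gamma'\rtimes\Gamma''$, and let $M_1,\dots,M_m$ be $\Gamma''$-submodules of $\Hom(\Gamma',\Fp)$. The cup product maps $M_1\otimes\dots\otimes M_m$ equivariantly to the $m$-cocycles of $\Gamma'$. Since $H^*(\Gamma)$ is the hypercohomology of $\Gamma''$ with coefficients in the cochains of $\Gamma'$, we obtain a natural $H^*(\Gamma'')$-linear map
$$\Psi\colon H^*(\Gamma'';M_1\otimes\dots\otimes M_m)\longrightarrow H^{*+m}(\Gamma).$$
It preserves products up to the usual signs. A transposition of two factors changes its sign, because the cup product is naturally homotopy commutative. In the spectral sequence of $\Gamma\to\Gamma''$, the class $\Psi(\xi)$ is represented by the image of $\xi$ in $H^*(\Gamma'';H^m(\Gamma'))$.

Consider now the setting of \cite{AR}. The lattice $\Lambda$ has rank two and the matrix is $\left(\begin{smallmatrix}2&-a\\-b&2\end{smallmatrix}\right)$ with $ab\ge4$. The integers $\Delta=\det(h_1,h_2)$ and $\nabla=\det(\alpha_1,\alpha_2)$ satisfy $\Delta\nabla=4-ab$. Since $\vcd W=1$, part (2) of \ref{Main} applies unless $p^r=3$. The case $p\nmid ab(ab-4)$ is \cite{AR}, Theorem 8.3, so we assume $p\mid ab(ab-4)$.

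The element $\tau=\omega_1\omega_2$ has determinant $1$ and trace $ab-2$. Hence $\epsilon\tau$ is unipotent on $\bar\Lambda$, where $\epsilon=-1$ if $p\mid ab$ and $\epsilon=1$ otherwise. Let $Z=\langle\tau^2\rangle\subset W$ and $Q=\langle\omega_1,\epsilon\rangle\subset GL(\bar\Lambda)$.

The group $Z$ acts trivially on $\bar\Lambda$ exactly when $\omega_2\equiv\epsilon\omega_1$. Otherwise its fixed line is stable under $W$. It is the common kernel of the $h_i$ if $p\mid\Delta$, and it is the line of the roots if $p\mid\nabla$. So, in a suitable basis $x,y$ of eigenvectors of $\omega_1$, there are five cases (cf.\ \cite{ABKS} and \cite{AR}, section 5):
$$\begin{array}{c|l|l|l}
&\text{condition}&\tau^2(x),\ \tau^2(y)&Q\\\hline
\mathrm A&p\mid a,\ p\mid b&x,\ y&\text{all sign changes}\\
\mathrm B&p\mid\Delta,\ p\mid\nabla&x,\ y&\langle x\mapsto-x\rangle\\
\mathrm C&p\text{ divides just one of }a,b&x+y,\ y&\text{all sign changes}\\
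\mathrm D&p\mid\Delta,\ p\nmid\nabla&x+y,\ y&\langle x\mapsto-x\rangle\\
\mathrm E&p\nmid\Delta,\ p\mid\nabla&x+y,\ y&\langle y\mapsto-y\rangle
\end{array}$$
Write $S=\Fp[x,y]\otimes E(dx,dy)$, with $x,y$ of degree two and $dx,dy$ of degree one. Let
$$z=x^p-xy^{p-1},\qquad\alpha=dx\,dy,\qquad\alpha'=x\,dy-y\,dx.$$

\begin{Lem}\label{invariants}
In cases \emph{C, D} and \emph{E} the following holds.
\begin{enumerate}
\item $S^Z$ is a free $\Fp[y,z]$-module on $1,dy,\alpha,\alpha'$. Up to order, the only non-zero product of two of $dy,\alpha,\alpha'$ is $dy\cdot\alpha'=y\alpha$.
\item The $S^Z$-module of coinvariants $S_Z$ is the quotient of $S$ by the $\Fp[z]$-span of
$$dy,\qquad x^iy^{j+1}\eta,\qquad(i+1)\,x^iy^{j+1}dx+x^{i+1}y^jdy,$$
where $0\le i\le p-2$, $j\ge0$ and $\eta\in\{1,dy,\alpha\}$. An $\Fp[z]$-basis consists of the products of $x^i$ or $x^{p-1}y^j$ by $1,dx,dy,\alpha$, omitting $dy$ itself.
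\end{enumerate}
\end{Lem}

\begin{proof}
The invariant polynomials are $\Fp[y,z]$. A form $f\,dx+g\,dy$ is invariant if and only if $f$ is invariant and $f=(1-\tau^2)g$. Then $y$ divides $f$, and we can make $f=0$ by adding a multiple of $\alpha'$. This gives (1).

For (2), we have $S=\Fp[z]\otimes S'$, where $S'$ is the $Z$-submodule of forms whose coefficients have degree less than $p$ in $x$. The image of $\tau^2-1$ on the polynomials in $S'$ is spanned by the $x^iy^{j+1}$. This accounts for the relations containing $\eta$. Modulo these, applying $\tau^2-1$ to $y^jdx$ and to $x^{i+1}y^jdx$ gives the other relations, by induction on $i$.
\end{proof}

Let $R=H^*(Z;S)=S^Z\oplus\theta S_Z$, where $\theta$ has degree one and $\theta^2=0$. In cases A and B this is just $S\otimes E(\theta)$. The sign changes of $x,y$ act on $R$, multiplying $\theta$ by their determinant. Brackets will denote classes in $S_Z$.

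\begin{Thm}\label{ranktwo}
Assume that $q\equiv1\,(p)$ and that the odd prime $p$ divides $ab(ab-4)$. Then $H^*(BG;\Fp)\iso R^Q$ as graded algebras, except in case \emph{D} with $p^r=3$. In that case the same holds once the $\F_3[y,z]$-bilinear product of $R$ is modified by
$$\alpha^2=\theta[y\,dx],$$
and the restriction $H^*(BG;\F_3)\to S^W$ has no multiplicative section.
\end{Thm}

\begin{proof}
The group $W/Z$ has order four. On $\bar\Lambda$, the map $\epsilon\tau$ is a power of $\tau^2$, so $W/Z$ acts on $R$ through $Q$. Hence $H^*(W;S)=R^Q$, and \ref{Main} settles $p^r\ne3$.

Let $p^r=3$ and $\Gamma=T_p\rtimes Z$. All sign changes act on $\Gamma$, acting on $Z$ by the determinant, and as before $H^*(BG)=H^*(\Gamma)^Q$. In cases A and B, $\Gamma$ is a direct product and we are done. In the other cases, $H^*(\Gamma)$ is an extension of $S^Z$ by the square-zero ideal $\theta S_Z$.

Lift $dy$, $\alpha$ and $z$ to eigenvectors of the sign changes. Lift $y$ and $\alpha'$ to the Bocksteins $\beta(dy)$ and $\beta(\alpha)$. The product $dy\cdot\alpha$ is a combination of $\theta[x]$ and $\theta[\alpha]$. It is odd in $x$, while these two classes are even in $x$. So $dy\cdot\alpha=0$, and applying $\beta$ gives $dy\cdot\alpha'=y\alpha$.

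To compute $\alpha^2$, write $\Gamma=\Gamma'\rtimes\Gamma''$ with $\Gamma'=\ker(dy|_{T_p})\times Z$ and $\Gamma''=\ker(dx)\iso\Z/3$. The $\Gamma''$-module $M=H^1(\Gamma')=\langle dx,\theta\rangle$ is isomorphic to the augmentation ideal of $\F_3\Gamma''$. Let $\xi\in H^1(\Gamma'';M)$ be the class of $0\to M\to\F_3\Gamma''\to\F_3\to0$. Then $\Psi(\xi)$ restricts to $\pm dx\,dy$ on $T_p$. So it differs from $\pm\alpha$ by a multiple of $\theta[dx]$, and $\Psi(\xi)^2=\alpha^2$.

Multiplication by $\xi$ is an isomorphism in Tate cohomology, hence $\xi^2\ne0$. The summand $\Sym^2M$ of $M\otimes M$ is free, hence $\xi^2=\pm y\,(\theta\otimes dx-dx\otimes\theta)$. The class $\Psi(\theta\otimes dx-dx\otimes\theta)$ vanishes on $T_p$ but not on $\Gamma'$, so it is $\pm\theta[dx]$. After adjusting the sign of $\theta$, we get $\alpha^2=\theta[y\,dx]$. Applying $\beta$ gives $2\alpha\alpha'=\pm\theta[xy]=0$. This determines all products in $H^*(\Gamma)$.

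In cases C and E, the element $y^iz^j\alpha$ is $Q$-invariant only if $i$ is odd. Since $[y^2dx]=0$, the modification does not affect $R^Q$. In case D, the invariant $z\alpha\in S^W$ has square zero, while any lift $z\alpha+\theta[s]$ has square $\theta[z^2y\,dx+2z\alpha s]\ne0$.
\end{proof}

Exceptional relations of this kind also occur in the cohomology of the extraspecial group of order $27$ and exponent $3$ (\cite{Leary}).

\section{Sharpness of the bounds}\label{sharpsec}

\begin{Thm}\label{sharp}
For every odd prime $p$, every $q\equiv1\,(p)$ and every $d\ge\kappa$, there is a Kac-Moody group $G$ over $\F_q$, with $W$ right-angled and $\vcd W=d$, such that $H^*(BG;\Fp)$ and $H^*(W;S)$ are not isomorphic as graded algebras. If $d>\kappa$, it can be chosen so that they have different Poincar\'e series.
\end{Thm}

Taking products with groups of rank two, it is enough to consider $d=\kappa$ and $d=\kappa+1$. These cases are Propositions \ref{r=1}, \ref{additive} and \ref{power}. First we reduce the problem to one about reflection groups.

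\begin{Lem}\label{realize}
Let $W$ be a right-angled Coxeter group on $n$ generators and let $M$ be a lattice. Let $h_s\in M$ and $\alpha_s\in M^\vee$ satisfy $\langle h_s,\alpha_s\rangle=2$, and $\langle h_s,\alpha_t\rangle=0$ for distinct commuting generators $s,t$. Then there is a Kac-Moody group over $\F_q$ with Weyl group $W$ such that $T_p$ is the sum of $M/p^r$ and a trivial module.
\end{Lem}

\begin{proof}
Take $\Lambda^\vee=M\oplus\bigoplus_s\Z v_s$ and a large integer $\nu\ge r$. Replace $h_s$ by $h_s+p^\nu v_s$. Replace $\alpha_t$ by $\alpha_t-p^\nu\sum v_s^\vee$, with the sum over the $s$ which do not commute with $t$. The entries at non-commuting pairs become at most $-2$, and the other entries do not change.
\end{proof}

The trivial summand tensors both $H^*(BG)$ and $H^*(W;S)$ with the same algebra. It plays no role below, and we omit it.

Let $K$ be a flag complex on $[m]$ whose largest simplices have $d$ vertices. Let $H$ be the right-angled Artin group with generators $f_{ij}$, for $i\in[m]$ and $j\in\{0,1\}$, in which $f_{ij}$ and $f_{i'j'}$ commute when $\{i,i'\}$ is an edge. It has cohomological dimension $d$. Let $W=H\rtimes\{\pm1\}^m$, where the $i$-th generator $s_i$ inverts $f_{i0},f_{i1}$ and fixes the others. This is a right-angled Coxeter group on the generators $s_i$ and $f_{ij}s_i$ (cf.\ \cite{DJ}).

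Let $L_0$ be the lattice with basis $g_0,g_1,l_1,\dots,l_m$ and dual basis $\delta_0,\delta_1,e_1,\dots,e_m$. Give $s_i$ and $f_{ij}s_i$ the coroot $l_i$ and the roots $2e_i$ and $2e_i-\delta_j$, respectively. Then \ref{realize} applies, and
$$f_{ij}(v)=v+\delta_j(v)\,l_i.$$

Let $A=L_0/p^r$ and $\Gamma=A\rtimes H$. The spectral sequence of $A\rtimes W$ consists of the $\{\pm1\}^m$-invariants of
$$E_2=H^*(H;H^*(A))\Longrightarrow H^*(\Gamma).$$
We call a class \emph{anti-invariant} if every $s_i$ changes its sign. Let $a_i,b_j\in H^2(A)$ be the Bocksteins of $e_i,\delta_j\in H^1(A;\Z/p^r)$, and let $\theta_{ij}\in H^1(H)$ be dual to $f_{ij}$. Put $\theta_{I,j}=\prod_{i\in I}\theta_{ij}$, which vanishes if $I\notin K$. Finally, fix $\zeta\in\F_{p^2}-\Fp$ and let $\delta=\delta_0+\zeta\delta_1$. We extend scalars whenever $\zeta$ appears.

Let $\Omega$ be the exterior algebra over $\F_{p^2}$ on $\delta_0,\delta_1$ and $e_i,t_i$ for $i\in[m]$, modulo the products $t_I=\prod_{i\in I}t_i$ with $I\notin K$. Give it the derivation $\partial$ which sends $e_i$ to $\delta t_i$ and the other generators to zero.

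\begin{Lem}\label{detect}
\noindent
\begin{enumerate}
\item There is an anti-invariant permanent cycle $J\in H^*(A)^H$ such that multiplication by $J$ on $E_2$ has a $\delta$-linear retraction.
\item There is a $\delta$-linear map $\pi\colon E_2\to H(\Omega)$ with the following property. Let $\eta$ be an $H$-invariant monomial in $\delta_0,\delta_1$ and the $e_i$ with $i\notin I$. Then $\pi(b_j\theta_{I,j}\eta)$ is given by the substitution $b_0\mapsto-\zeta$, $b_1\mapsto1$, $\theta_{ij}\mapsto\zeta^jt_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $J=\prod J_i$, where $J_i$ is the $p^\nu$-th power of $\prod_{v\in\langle b_0,b_1\rangle}(a_i+v)$. It is anti-invariant. It is a permanent cycle for large $\nu$, because the spectral sequence has finitely many columns. The algebra $H^*(A)$ is the tensor product of $\Fp[J_1,\dots,J_m]$ and the $H$-submodule of classes whose degree in each $a_i$ is less than that of $J_i$. This gives the retraction.

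For (2), project $H^*(A)$ onto the summand $U$ of classes which are linear in the polynomial generators. Let $n_{ij}$ be the derivation with $e_i\mapsto-\delta_j$ and $a_i\mapsto-b_j$. These derivations commute, and on $U$ we have $f_{ij}-1=n_{ij}(1+n_{ij}/2)$.

The Salvetti complex, which computes $H^*(H;U)$, is $H^*(H)\otimes U$ with differential $\sum\theta_{ij}(f_{ij}-1)$. Divide the coefficient of each monomial in the $\theta_{ij}$ by the corresponding units $1+n_{ij}/2$. This turns the differential into $\sum\theta_{ij}n_{ij}$, and it fixes the cocycles in the statement. Now make the substitution, together with $a_i\mapsto0$. It is a chain map to $\Omega$, because it annihilates $\theta_{i0}b_0+\theta_{i1}b_1$.
\end{proof}

Write $\Gamma=(A'\times H)\rtimes A''$, where $A'$ is spanned by the $l_i$ and $A''$ by the $g_j$. Apply the construction $\Psi$ to the modules $M_i=\langle e_i,\theta_{i0},\theta_{i1}\rangle$, on which $g_je_i=e_i+\theta_{ij}$. We identify $M_1\otimes\dots\otimes M_m$ with the commutative algebra
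$$\mathcal B=\bigotimes_i\Fp[x_{i0},x_{i1}]/(x_{i0},x_{i1})^2$$
by $e_i\leftrightarrow1$ and $\theta_{ij}\leftrightarrow x_{ij}$. Put $x_{I,j}=\prod_{i\in I}x_{ij}$. Then $g_j-1$ is multiplication by $X_j=\prod_i(1+x_{ij})-1$. Using the periodic resolutions of the two cyclic factors, $H^*(A'';\mathcal B)$ is the cohomology of $\mathcal B\otimes E(\delta_0,\delta_1)\otimes\Fp[b_0,b_1]$ with differential
$$\sum_j\Big(X_j\,\delta_j+X_j^{p^r-1}\,b_j\,\frac{\partial}{\partial\delta_j}\Big).$$

\begin{Prop}\label{r=1}
Theorem \ref{sharp} holds if $r=1$.
\end{Prop}

\begin{proof}
Let $K$ be a simplex, so that $d=m$. Take first $m=p-1$. Then $X_j^{p-1}=(p-1)!\,x_{[m],j}=-x_{[m],j}$, so the coboundary of $\delta_0\delta_1$ is
\begin{equation}\label{coboundary}
-\big(x_{[m],0}\,b_0\delta_1-x_{[m],1}\,b_1\delta_0\big).
\end{equation}
Applying $\Psi$, the anti-invariant class $u=b_0\theta_{[m],0}\delta_1-b_1\theta_{[m],1}\delta_0$ vanishes in $H^*(\Gamma)$. On the other hand, as an element of $E_2$ it satisfies
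\begin{equation}\label{value}
\pi(u)=-t_{[m]}(\zeta^{p-1}\delta_0+\zeta\delta_1).
\end{equation}
This is not in $\delta\Omega$, since $\zeta^{p-1}\ne1$, and all boundaries of $\Omega$ are in $\delta\Omega$. So $Ju$ is an invariant permanent cycle which is non-zero in $E_2$ and zero in $E_\infty$. The spectral sequence of $A\rtimes W$ does not collapse, and the Poincar\'e series differ.

Now take $m=p-2$. Then $\delta_0\delta_1$ is a cocycle; let $v=\Psi(\delta_0\delta_1)$. Adding one vertex gives an extension
$$0\to\mathcal B\oplus\mathcal B\to\mathcal B\otimes M_{m+1}\to\mathcal B\to0$$
whose connecting map is multiplication by $\pm(\delta_0,\delta_1)$. Thus \eqref{coboundary} gives $\delta v=\pm u$, where now $u=b_0\theta_{[m],0}\delta_1-\zeta b_1\theta_{[m],1}\delta_0$. Formula \eqref{value} holds again. By \ref{detect}, $Ju\notin\delta E_2$.

Lift $J$ to an anti-invariant class, and let $v'\in H^*(A\rtimes W)$ be the invariant component of $Jv$. The spectral sequence of $A\rtimes W$ collapses by \ref{Main}(1). We have shown that $\delta v'=\pm Ju$ lies in the last step $F^m$ of the filtration but not in $\delta F^m$. Hence, in degree $|v'|$, multiplication by $\delta$ has larger rank on $H^*(BG)$ than on the associated graded algebra $H^*(W;S)$.

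These two algebras have the same part of degree one, since $H^1(W)=0$. For every class of degree one, the rank of multiplication on the first is at least its rank on the second. The sum of the ranks in degree $|v'|$, over all classes of degree one with coefficients in $\F_{p^2}$, is therefore an invariant of graded algebras which distinguishes them.
\end{proof}

For $r>1$ we need a less obvious complex.

\begin{Lem}\label{flag}
There is a flag complex $K$ whose largest simplices have $p$ vertices, and an $\Fp$-valued function $\mu$ on these simplices, such that $\sum_I\mu(I)\ne0$ and $\sum_{I\supset I'}\mu(I)=0$ for every simplex $I'$ with $p-1$ vertices.
\end{Lem}

\begin{proof}
We take the chromatic subdivision (\cite{HS}) of the $(p-1)$-skeleton of the simplex on $[2p-1]$. Its vertices are the pairs $(i,U)$ with $i\in U\subset[2p-1]$ and $|U|\le p$. Distinct vertices $(i,U)$, $(i',U')$ with $|U|\le|U'|$ are adjacent if $U=U'$, or if $U\subset U'$ and $i'\notin U$. The simplices are the cliques.

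In a clique the sets form a chain, and the first coordinates are distinct elements of the largest set. So a clique has at most $p$ vertices. Those with $p$ vertices correspond to the ordered partitions of the $p$-subsets of $[2p-1]$. Let $\mu=(-1)^k$, where $k$ is the number of blocks. The ordered partitions with $k>1$ and given block sizes are a multiple of $p$ in number. Hence $\sum\mu=-\binom{2p-1}p=-1$.

Let $I'$ have $p-1$ vertices. If its largest set $U$ has $p-1$ elements, it can be completed exactly by the $p$ vertices $(i,U\cup\{i\})$ with $i\notin U$. All of them give the same value of $\mu$. Otherwise, one element $i\in U$ is missing as a first coordinate. Let $U'$ be the first set of the chain containing $i$, and let $U''$ be the previous one, or $\varnothing$. The only completions are by $(i,U')$ and $(i,U''\cup\{i\})$, and they give opposite values of $\mu$.
\end{proof}

\begin{Prop}\label{additive}
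Theorem \ref{sharp} holds if $r>1$ and $d=p$.
\end{Prop}

\begin{proof}
Take $K$ as in \ref{flag}. Since $X_j^p=0$, we have $X_j^{p^r-1}=0$. So $\Theta(f)=\Psi(f\delta_0\delta_1)$ is defined for all $f\in\mathcal B$, and it vanishes on the ideal $(X_0,X_1)$. Moving the factors indexed by $I$ to the front, we get
$$\Theta(x_{I,j})=\pm\theta_{I,j}\,v_I.$$
Here $v_I$ does not depend on $j$ and restricts to $\delta_0\delta_1\prod_{i\notin I}e_i$ on $A$. Up to a factor depending only on $|I|$, the sign is that of the permutation. In particular, $\Theta(x_{I,j})=0$ if $|I|>p$.

Let $y_j=\sum_ix_{ij}$. Then $X_j=\sum_{0<k<p}y_j^k/k!+\sum_{|I|\ge p}x_{I,j}$. Dividing by the unit $\sum_{0<k<p}y_j^{k-1}/k!$ and applying $\Theta$, we obtain
$$\sum_{|I|=p}\Theta(x_{I,j})=-\sum_i\Theta(x_{ij}).$$

The cochain $(v,h)\mapsto e_i(v)$ of $\Gamma$, with values in $\Z/p^r$, has coboundary $-\sum_j\theta_{ij}\delta_j$. The $\theta_{ij}$ are integral classes, so the Bockstein gives $\sum_jb_j\theta_{ij}=0$ in $H^3(\Gamma)$. Hence $\sum_jb_j\Theta(x_{ij})=0$ for each $i$, and
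$$\sum_j\sum_{|I|=p}b_j\,\Theta(x_{I,j})=0\quad\text{in }H^*(\Gamma).$$

The left hand side is represented by an anti-invariant permanent cycle $u\in E_2^{p,*}$. Let $\eta_I\in\Omega$ be obtained from $e_1\cdots e_m$ by writing $t_i$ in place of $e_i$ for $i\in I$. Then
$$\pi(u)=\pm(\zeta^p-\zeta)\sum_{|I|=p}\delta_0\delta_1\eta_I.$$
Consider the linear form on $\Omega$ which sends $\delta_0\delta_1\eta_I$ to $\mu(I)$, for $|I|=p$, and all other monomials to zero. The only boundaries of monomials which involve these terms are
$$\partial(\delta_j\eta_{I'})=-\delta_j\delta\sum_{I\supset I'}\eta_I,\qquad|I'|=p-1.$$
By \ref{flag}, the form vanishes on boundaries but not on $\pi(u)$. As before, the invariant class $Ju$ is non-zero in $E_2$ and zero in $E_\infty$.
\end{proof}

In the last case we find a nilpotent class with non-zero $p$-th power. From now on, $K$ is a simplex with $m=p-1$ vertices, so $H$ is a product of $m$ free groups. Let $\Gamma_0=L_0\rtimes H$ and $\Gamma_1=(L_0\oplus L_0^\vee)\rtimes H$. Let $\varepsilon\in H^2(L_0\oplus L_0^\vee)$ be the canonical alternating form.

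\begin{Lem}\label{symplectic}
Let $u\in H^2(\Gamma_1)$, with coefficients in any field of characteristic $p$, restrict to $\varepsilon$. Then $u^p\ne0$.
\end{Lem}

\begin{proof}
Since $H$ has dimension $p-1$, a class which vanishes on the lattice has zero $p$-th power. So it is enough to treat one lift of $\pm\varepsilon$.

Let $\iota\colon\Gamma_0\to\bar L_0$ be the cocycle $(v,h)\mapsto v$. Apply $\Psi$ to $\Gamma_1=L_0^\vee\rtimes\Gamma_0$ and take $u=\Psi(\iota)$. In the spectral sequence of $\Gamma_1\to\Gamma_0$, the class $u^p$ is represented by $\pm\iota^p\in H^p(\Gamma_0;\ext^p\bar L_0)$. The lattice $L_0^\vee$ has rank $p+1$, so only $d_2$ could hit this class. But $d_2=0$, because it commutes with the automorphism $-1$ of $L_0^\vee$. It remains to prove that $\iota^p\ne0$.

Suppose that the cocycle
$$\psi(\gamma_1,\dots,\gamma_p)=\iota(\gamma_1)\wedge\gamma_1\iota(\gamma_2)\wedge\dots\wedge\gamma_1\cdots\gamma_{p-1}\iota(\gamma_p)$$
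is the coboundary of $\phi$. Let $\Gamma'=\langle l_1,\dots,l_m\rangle\times H$. Since $m<p$, the cocycle $\psi$ vanishes on $\Gamma'$, and $\phi|_{\Gamma'}$ is a cocycle. Any $g\in\langle g_0,g_1\rangle$ normalizes $\Gamma'$. Write $\gamma^g=g^{-1}\gamma g$, so that $f_{ij}^g=(\delta_j(g)l_i,f_{ij})$. For an $m$-cycle $c$ with coefficients in the dual of $\ext^p\bar L_0$, the usual homotopy for conjugation gives $\phi(c^g)-\phi(c)=\psi(h_gc)$, where
$$h_g[\gamma_1|\cdots|\gamma_m]=\sum_{i=0}^m(-1)^i[\gamma_1|\cdots|\gamma_i|g|\gamma_{i+1}^g|\cdots|\gamma_m^g].$$

For $I\subset[m]$, form the shuffle product whose $i$-th factor is $[f_{i0}]+\zeta[f_{i1}]$ if $i\in I$ and $[l_i]$ otherwise. Let $c_I$ be this chain with coefficient $\delta\wedge e_1\wedge\dots\wedge e_m$. It is a cycle, since the boundary in a factor $i\in I$ replaces $e_i$ by $\delta$.

The $l_i$ act trivially on the coefficients. So, up to boundaries, we may replace $[f_{ij}^g]$ by $[f_{ij}]+\delta_j(g)[l_i]$ in $c_{[m]}^g$, one factor at a time. Thus $c_{[m]}^g$ is homologous in $\Gamma'$ to $\sum_I\delta(g)^{m-|I|}c_I$.

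Since $\iota(f_{ij})=0$, only the terms which begin with $g$ contribute to $\psi(h_gc_{[m]})$. Each of the $m!$ shuffles gives $\delta(g)^p$. Altogether,
$$\sum_{I\ne[m]}\phi(c_I)\,\delta(g)^{m-|I|}=(p-1)!\,\delta(g)^p.$$
This is a polynomial equation of degree $p$ in $\delta(g)$. But $\delta(g)$ takes all $p^2$ values in $\F_{p^2}$, a contradiction.
\end{proof}

\begin{Prop}\label{power}
Theorem \ref{sharp} holds if $r>1$ and $d=p-1$.
\end{Prop}

\begin{proof}
We use a different Weyl group. Give $L_0\oplus L_0^\vee$ its hyperbolic symmetric form, and add orthogonal basis vectors $\rho_{ij}$ with $(\rho_{ij},\rho_{ij})=2$. Consider the orthogonal reflections in the vectors
$$\rho_{ij},\qquad\rho_{ij}+l_i,\qquad\rho_{ij}+\delta_j.$$
Those with different $(i,j)$ are orthogonal. Let $W$ be the product over $i\in[m]$ of the free products of six groups of order two, acting by these reflections. Then $\vcd W=p-1$, and \ref{realize} provides $G$.

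Let $\rho=\rho_{ij}$ and $v\in\{l_i,\delta_j\}$. The product of the reflections in $\rho+v$ and $\rho$ is $\exp(n_v)$, where $n_v(x)=(x,\rho)v-(x,v)\rho$. We have
$$[n_{\delta_j},n_{l_i}](x)=2(x,\delta_j)\,l_i-2(x,l_i)\,\delta_j,$$
and this operator commutes with all the reflections. Hence the commutator of $\exp(n_{\delta_j})$ and $\exp(n_{l_i})$ acts as $f_{ij}^2$ on $L_0\oplus L_0^\vee$ and fixes the new basis vectors. Taking suitable powers, we obtain a homomorphism $H\to W$ which induces the given action of $H$ modulo $p^r$. It extends to
$$\Gamma_1\times A_0\longrightarrow T_p\rtimes W,$$
where $A_0\subset T_p$ is spanned by the $\rho_{ij}$.

Let $\bar H\subset\bar W$ be the images of $H$ and $W$ in $GL(\bar L)$. Then $\bar H$ is central. Modulo $\bar H$, any element of $\bar W$ is a product over $(i,j)$ of terms $\exp(n_{l_i})^k\exp(n_{\delta_j})^{k'}$, each possibly followed by the reflection in $\rho_{ij}$. It sends $\rho_{ij}$ to $\pm(\rho_{ij}+2kl_i+2k'\delta_j)$ if that reflection is written on the right. So $\bar H$ is the pointwise stabilizer of the $\rho_{ij}$.

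Extend scalars to $\overline\F_p$. Let $x$ be a combination of the $\rho_{ij}$ whose coefficients are linearly independent over $\Fp$. Its stabilizer is $\bar H$. By interpolation and taking a norm, choose an $\bar H$-invariant polynomial $F$ which is $1$ at $x$ and $0$ on the rest of the orbit $\bar Wx$. Extend $\varepsilon$ by zero on the remaining summands, and put
$$\eta=\sum_{w\in\bar W/\bar H}w(F\varepsilon)\in S^W.$$
This is a $2$-form with polynomial coefficients, not necessarily homogeneous, whose value at $x$ is $\varepsilon$. By \ref{Main}(1), it lifts to an element $\tilde\eta$ of the even part of $H^*(BG)$. This lift is nilpotent, because $\eta$ and the kernel of the restriction to $T$ are nilpotent.

Pull $\tilde\eta$ back to $H^*(\Gamma_1)\otimes H^*(A_0)$. Then apply the ring homomorphism $H^*(A_0)\to\overline\F_p$ which annihilates the exterior generators and evaluates polynomials at $x$. The result is an even element of $H^*(\Gamma_1)$ which restricts to $\varepsilon$ on the lattice. Its lowest component has degree two, and its $p$-th power is non-zero by \ref{symplectic}. Hence $\tilde\eta^p\ne0$.

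In $H^*(W;S)$, on the contrary, every even nilpotent element has zero $p$-th power. Indeed, the $p$-th power is additive on the even part. It vanishes on the even nilpotent elements of $S$, and it vanishes on $H^{>0}(W;S)$ because $\vcd W<p$. So the two algebras are not isomorphic.
\end{proof}

This completes the proof of Theorem \ref{sharp}. For $p\ge5$, Theorem \ref{Main} forces the simple roots of any such right-angled example to be linearly dependent modulo $p$. We do not know whether the bound on $c(W)$ for independent roots is optimal at these primes.

\end{document}
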